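\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{{\mathrm{d}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\Prob}{{\mathbb{P}}}
\DeclareMathOperator{\E}{{\mathbb{E}}}
\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{A short proof of total disorder for the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hughes, Nikeghbali and Yor that
the values of $\log\zeta$ at widely separated heights on the critical
line are asymptotically independent and Gaussian. One small random
displacement of the sampling point makes every off-diagonal term vanish
exactly, at all heights at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be uniformly distributed on $[1,2]$. By Selberg's central limit
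theorem \cite{Selberg}, the random variable
$\log\zeta(\tfrac12+\ii UT)/\sqrt{\log\log T}$ converges in law to a
standard complex Gaussian as $T\to\infty$. As usual, the logarithm is
defined by continuation from $+\infty$ along horizontal lines, and the
ordinates of the zeros are ignored.

For $\lambda>0$ put
\begin{equation*}
L_\lambda(N,u):=\frac{\log\zeta(\tfrac12+\ii u e^{N^\lambda})}
{\sqrt{\log N}},
\end{equation*}
and let $G_\lambda$ be a complex random variable whose real and
imaginary parts are independent centered Gaussians of variance
$\lambda/2$. Thus $L_\lambda(N,U)$ converges in law to $G_\lambda$.
Hughes, Nikeghbali and Yor \cite{HNY} showed that different values of
$\lambda$ give independent limits, although the same $U$ is used for all
of them.

\begin{thm}[Hughes, Nikeghbali and Yor]\label{thm:main}
Let $\lambda_1>\dots>\lambda_k>0$, and let $\Gamma_1,\dots,\Gamma_k$ be
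Borel subsets of $\C$ whose boundaries have Lebesgue measure zero. Then
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\Prob\left\{L_{\lambda_1}(N,U)\in\Gamma_1,\dots,
L_{\lambda_k}(N,U)\in\Gamma_k\right\}
=\prod_{j=1}^k\Prob\left\{G_{\lambda_j}\in\Gamma_j\right\}.
\end{equation}
\end{thm}

In other words, the finite dimensional distributions of
$(L_\lambda(N,U),\lambda>0)$ tend to those of a \emph{total disorder
process}, that is, a Gaussian process with independent coordinates.

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}.
Section~\ref{sect:remarks} explains the idea and its relation to earlier
work. Section~\ref{sect:proof} contains the whole argument.

\begin{rem}
The only fact about $\zeta$ that we quote is Selberg's mean square
approximation by a sum over primes, Theorem~\ref{thm:Selberg} below. It
concerns a single height, and it is the first of the family of moment
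bounds quoted in \cite{HNY}. We assume neither Selberg's central limit
theorem nor any result proved in \cite{HNY}.
\end{rem}

\section{Some remarks on earlier proofs}\label{sect:remarks}

\subsection{The original argument}
Write $T_j=\exp(N^{\lambda_j})$. The proof in \cite{HNY} expands all the
mixed moments of $k$ prime sums and their conjugates. It counts the
diagonal terms, estimates the off-diagonal terms, and returns to
$\log\zeta$ through H\"older's inequality with $4k$ factors. The
off-diagonal terms are the main obstacle. The total size of their
coefficients is a power of $T_1$, whereas integration over $u$ may save
only a power of the much smaller $T_k$. They are therefore removed one
height at a time, with the diagonal estimate fed back in at each step.

We displace $U$ slightly, so that its characteristic function has
compact support. The off-diagonal terms then have mean zero, and their
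number and size no longer matter. The diagonal terms need not be counted
either, because they add up to a moment of a sum of independent
variables. The displacement is made in the \emph{bounded} function
$e^{\ii S}$, before any expansion, and so its cost is trivial to bound.

\subsection{Related work at a single height}
Each of our tools has been used before. Bourgade \cite{Bourgade},
studying bounded shifts of one height, uses only the mean square case of
Selberg's approximation and compares the prime sum with a sum of
independent variables. Wahl \cite{Wahl} makes such a comparison for
characteristic functions by Taylor's formula, as we do. Both arguments
involve off-diagonal error terms. Weights with compactly supported
Fourier transform are classical for gap series with non-integer
frequencies (see Hartman \cite{Hartman}), and Hughes and Rudnick
\cite{HR} use them for linear statistics of the zeros of $\zeta$. The
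spacing estimate in Lemma~\ref{lem:gap} is in substance an observation
made in \cite{HNY}. What we add is that, with such a weight, this one
estimate settles all $k$ heights together.

Radziwi{\l}{\l} and Soundararajan \cite{RS} have simplified the other
part of the subject, the passage from $\zeta$ to the prime sum. Their
argument treats $\log|\zeta|$ only, while Theorem~\ref{thm:main} also
involves $\arg\zeta$.

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

We begin with a central limit theorem for cosine sums, which involves no
arithmetic.

\begin{lem}\label{lem:cosine}
Let $S(u)=\sum_\nu a_\nu\cos(\omega_\nu u+\phi_\nu)$ be a finite sum with
real parameters, and put $v=\frac14\sum_\nu a_\nu^2$. Suppose that, for
some integer $r\geq1$ and some $\Delta>0$,
\begin{equation}\label{eq:gap}
\Bigl|\sum_\nu n_\nu\omega_\nu\Bigr|\geq\Delta
\quad\text{for all integers $n_\nu$ with }
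0<\sum_\nu|n_\nu|\leq 2r.
\end{equation}
Then
\begin{equation*}
\bigl|\E e^{\ii S(U)}-e^{-v}\bigr|
\leq\eta(\Delta)+\frac{2v^r}{r!}+\sum_\nu a_\nu^4,
\end{equation*}
where $\eta(\Delta)$ depends only on $\Delta$ and tends to $0$ as
$\Delta\to\infty$.
\end{lem}

\begin{proof}
Let $V$ be independent of $U$, with Fej\'er's density
$(1-\cos x)/(\pi x^2)$, and put $W=U+V/\Delta$. Translating $[1,2]$ by
$h$ changes the integral of $e^{\ii S}$ over it by at most
$2\min(1,|h|)$. Hence
\begin{equation}\label{eq:one}
\bigl|\E e^{\ii S(U)}-\E e^{\ii S(W)}\bigr|
\leq\eta(\Delta):=2\E\min(1,|V|/\Delta),
\end{equation}
and $\eta(\Delta)\to0$ by dominated convergence.

The characteristic function of $V$ is $\max(1-|\xi|,0)$, so
$\E e^{\ii\xi W}=0$ for $|\xi|\geq\Delta$. Let the $\theta_\nu$ be
independent and uniform on $[0,2\pi]$. By \eqref{eq:gap}, for all
integers $n_\nu$ with $\sum_\nu|n_\nu|\leq2r$,
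\begin{equation*}
\E\exp\Bigl(\ii\sum_\nu n_\nu(\omega_\nu W+\phi_\nu)\Bigr)
=\E\exp\Bigl(\ii\sum_\nu n_\nu\theta_\nu\Bigr),
\end{equation*}
both sides being $1$ if every $n_\nu$ is zero, and $0$ otherwise. Put
$Y=\sum_\nu a_\nu\cos\theta_\nu$. Since $Y^m$ is a trigonometric
polynomial in the $\theta_\nu$ of total degree at most $m$, we get
$\E S(W)^m=\E Y^m$ for $0\leq m\leq2r$. For real $y$, the Taylor
polynomial of $e^{\ii y}$ of degree $2r-1$ has error at most
$y^{2r}/(2r)!$. Therefore
\begin{equation}\label{eq:two}
\bigl|\E e^{\ii S(W)}-\E e^{\ii Y}\bigr|
\leq\frac{2\E Y^{2r}}{(2r)!}\leq\frac{2v^r}{r!}.
\end{equation}
The last inequality comes from comparing the coefficients of $s^{2r}$ in
\begin{equation*}
\E e^{sY}=\prod_\nu\sum_{n\geq0}\frac{(a_\nu s/2)^{2n}}{(n!)^2}
\qquad\text{and}\qquad
e^{vs^2}=\prod_\nu\sum_{n\geq0}\frac{(a_\nu s/2)^{2n}}{n!}.
\end{equation*}

Finally, the numbers
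$\E e^{\ii a_\nu\cos\theta_\nu}=\E\cos(a_\nu\cos\theta_\nu)$ and
$e^{-a_\nu^2/4}$ lie in $[-1,1]$, and by Taylor's formula each is within
$a_\nu^4/24$ of $1-a_\nu^2/4$. Taking products over $\nu$ gives
\begin{equation}\label{eq:three}
\bigl|\E e^{\ii Y}-e^{-v}\bigr|\leq\sum_\nu a_\nu^4.
\end{equation}
Now add \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three}.
\end{proof}

Cosine sums enter through the following unconditional estimate of
Selberg \cite{Selberg}; for a proof see Tsang \cite[Theorem 5.1]{Tsang}.
The letter $p$ always denotes a prime.

\begin{thm}[Selberg]\label{thm:Selberg}
For fixed $0<a\leq1/100$, as $T\to\infty$,
\begin{equation*}
\frac1T\int_T^{2T}\Bigl|\log\zeta(\tfrac12+\ii t)
-\sum_{p\leq T^a}p^{-1/2-\ii t}\Bigr|^2\;\dd t=O_a(1).
\end{equation*}
\end{thm}

Next we check that the resulting frequencies are well spaced. Recall
that $T_j=\exp(N^{\lambda_j})$.

\begin{lem}\label{lem:gap}
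Let $r\geq1$ be an integer. For large $N$, the frequencies
\begin{equation*}
\omega_{j,p}=T_j\log p
\qquad\bigl(1\leq j\leq k,\ \ p\leq T_j^{1/(4r)}\bigr)
\end{equation*}
satisfy \eqref{eq:gap} with $\Delta=\frac12\sqrt{T_k}$.
\end{lem}

\begin{proof}
Let $0<\sum|n_{j,p}|\leq2r$. For each $j$ we have
$\prod_p p^{n_{j,p}}=A_j/B_j$ with positive integers
$A_j,B_j\leq\sqrt{T_j}$. Let $\ell$ be the least index for which some
$n_{\ell,p}$ is non-zero. Then $A_\ell\neq B_\ell$ by unique
factorization, so
$|\log(A_\ell/B_\ell)|\geq1/\max(A_\ell,B_\ell)\geq1/\sqrt{T_\ell}$.
Hence
\begin{equation*}
\Bigl|\sum_{j,p}n_{j,p}\omega_{j,p}\Bigr|
=\Bigl|\sum_{j\geq\ell}T_j\log\frac{A_j}{B_j}\Bigr|
\geq\sqrt{T_\ell}-\sum_{j>\ell}T_j\log T_j
\geq\tfrac12\sqrt{T_\ell}\geq\Delta
\end{equation*}
for large $N$, because $T_j=T_\ell^{o(1)}$ when $j>\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
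Fix $z_j=|z_j|e^{\ii\phi_j}\in\C$ for $1\leq j\leq k$, and put
\begin{equation*}
X_N=\Re\sum_{j=1}^k\overline{z_j}\,L_{\lambda_j}(N,U),
\qquad c=\frac14\sum_{j=1}^k\lambda_j|z_j|^2.
\end{equation*}
Fix also an integer $r\geq25$, and let
\begin{equation*}
S(u)=\sum_{j=1}^k\ \sum_{p\leq T_j^{1/(4r)}}
a_{j,p}\cos(uT_j\log p+\phi_j),
\qquad a_{j,p}=\frac{|z_j|}{\sqrt{p\log N}}.
\end{equation*}
Theorem~\ref{thm:Selberg}, applied at each height $T_j$ with $a=1/(4r)$,
gives
\begin{equation*}
\bigl|\E e^{\ii X_N}-\E e^{\ii S(U)}\bigr|
\leq\E|X_N-S(U)|=O\bigl(1/\sqrt{\log N}\bigr).
\end{equation*}
As $N\to\infty$ we have $\sum a_{j,p}^4=O((\log N)^{-2})$, and
$\frac14\sum a_{j,p}^2\to c$ by Mertens' formula
$\sum_{p\leq x}1/p=\log\log x+O(1)$. So Lemmas~\ref{lem:cosine}
and~\ref{lem:gap} yield
\begin{equation*}
\limsup_{N\to\infty}\bigl|\E e^{\ii X_N}-e^{-c}\bigr|
\leq\frac{2c^r}{r!}.
\end{equation*}
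The left side does not depend on $r$. Letting $r\to\infty$, we obtain
\begin{equation*}
\lim_{N\to\infty}\E e^{\ii X_N}=e^{-c}
=\prod_{j=1}^k\E\exp\bigl(\ii\Re(\overline{z_j}\,G_{\lambda_j})\bigr).
\end{equation*}
By L\'evy's continuity theorem, $(L_{\lambda_j}(N,U))_{j\leq k}$
converges in law to a vector of independent variables distributed as the
$G_{\lambda_j}$. This law gives no mass to the boundary of
$\Gamma_1\times\dots\times\Gamma_k$, and \eqref{eq:main} follows.
\end{proof}

\begin{rem}
The convergence of all mixed moments, from which Theorem~\ref{thm:main}
is deduced in \cite{HNY}, can be recovered afterwards.
Theorem~\ref{thm:Selberg} also holds with any fixed even exponent $2n$
when $a\leq1/(100n)$; see \cite[Theorem 5.1]{Tsang}. Take $k=1$,
$z_1\in\{1,\ii\}$ and $r=25n$ above. For large $N$ the density of $W$ on
$[1,2]$ is at least $\Prob\{0\leq V\leq\Delta/2\}\geq\frac14$, so
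\begin{equation*}
\E S(U)^{2n}\leq4\E S(W)^{2n}=4\E Y^{2n}=O(1).
\end{equation*}
Thus $\E|L_\lambda(N,U)|^{2n}=O(1)$ for every fixed $\lambda$ and $n$,
and the mixed moments converge by uniform integrability.
\end{rem}

\end{document}
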